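\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{A Clique Density Theorem for Positive Square Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph of order $n$, write $k_r$ for the number of its $r$-cliques and $s^+$ for its positive square energy. A $K_r$-free graph can have $s^+=(1-2/r-O(r^{-2}))n^2$. We prove that slightly more energy forces as many cliques as in a random graph of density $s^+/n^2$: for every $\varepsilon>0$, all $r\ge r_0(\varepsilon)$ and all $n$,
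\[
 s^+\ge\Big(1-\frac{2-\varepsilon}{r}\Big)n^2
 \quad\Longrightarrow\quad
 k_r\ge\frac{n^r}{r!}\Big(\frac{s^+}{n^2}\Big)^{\binom r2}.
\]
The bound is asymptotically attained at every value of $s^+/n^2$, and the extremal graphs are quasirandom rather than multipartite. The same conclusion holds for every $r\ge3$ when $s^+\ge(1-\frac1{2r})n^2$, and for triangles when $s^+\ge0.283\,n^2$, where $0.283$ cannot be lowered to $0.28$. The proof combines an induction over neighborhoods, a variational argument, and an inequality for the negative spectral part.
\end{abstract}

\section{Introduction}

\subsection{Background}
A Tur\'an-type theorem locates the point at which a graph parameter begins to force a clique. The corresponding density problem asks for the least number of cliques at every later value of the parameter. We study this problem for the positive square energy.

Let $G$ be a simple graph with $n$ vertices, $m$ edges and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its square energies are
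\[
 s^+=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-=\sum_{\lambda_i<0}\lambda_i^2,
\]
and their sum is $2m$. We write $k_r$ for the number of copies of $K_r$ in $G$, and $T_j(n)$ for the $j$-partite Tur\'an graph.

\textbf{Background on edges and the spectral radius: }Lov\'asz and Simonovits~\cite{LS} conjectured the asymptotic minimum of $k_r$ at a given edge density. The conjecture was proved by Razborov~\cite{Raz} for $r=3$, by Nikiforov~\cite{Nik} for $r=4$, and by Reiher~\cite{Rei} in general. The minimum is attained by complete multipartite graphs. Bollob\'as and Nikiforov~\cite{BN} bounded $k_r$ from below in terms of $\lambda_1$. For sharp counts just above the spectral Tur\'an threshold, see Chen and Li~\cite{CL} and Wu and Lu~\cite{WL}.

\textbf{Background on positive square energy: }Square energies were introduced by Wocjan and Elphick~\cite{WE}. Settling a conjecture of Elphick and Wocjan (see~\cite{ELW}), Liu, Tang, and Zhang~\cite{LTZ} proved that $K_r$-free graphs satisfy
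\begin{equation}\label{eq:LTZ}
 s^+\le\Big(1-\frac1{r-1}\Big)^2n^2 .
\end{equation}
Jayarajan, Kannan, and Pragada~\cite{JKP} began the study of supersaturation for $s^+$. They showed that a graph violating \eqref{eq:LTZ} has $k_r\ge(1-o(1))(n/(r-1))^{r-2}$, which is sharp when the excess is arbitrarily small. To our knowledge, the minimum clique density has not been determined at any value of $s^+/n^2$ strictly between this threshold and $1$.

\subsection{Clique density for positive square energy: new results}
For $0<\gamma<1$ put
\[
 f_r(\gamma)=\liminf_{n\to\infty}\ \min\big\{r!\,k_r(G)/n^r:\ |V(G)|=n,\ s^+(G)\ge\gamma n^2\big\}.
\]
The graph $T_{r-1}(n)$ shows that $f_r$ vanishes up to $(1-\frac1{r-1})^2=1-\frac2r-O(r^{-2})$. For large $r$, our main theorem determines $f_r$ on all but a vanishing proportion of the remaining interval.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $r_0$ with the following property. If $r\ge r_0$ and $G$ is a graph of any order $n$ with $s^+\ge(1-\frac{2-\varepsilon}r)n^2$, then
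\begin{equation}\label{eq:main}
 k_r\ge\frac{n^r}{r!}\Big(\frac{s^+}{n^2}\Big)^{\binom r2}.
\end{equation}
\end{theorem}

By the same example, $2-\varepsilon$ cannot be replaced by a constant larger than $2$. We also obtain explicit ranges for every clique size.

\begin{theorem}\label{thm:explicit}
\begin{enumerate}
\item[(a)] For every $r\ge3$, inequality \eqref{eq:main} holds whenever $s^+\ge(1-\frac1{2r})n^2$.
\item[(b)] For $r=3$, it holds whenever $s^+\ge0.283\,n^2$, whereas $f_3(0.28)<0.28^3$. Moreover, for $0<x<\frac14$,
\[
 \tfrac34x-5x^2\le f_3(\tfrac14+x)\le\tfrac34x .
\]
\end{enumerate}
\end{theorem}

A graph sequence is \emph{quasirandom of density $\gamma$} if $2m/n^2\to\gamma$, $\lambda_1/n\to\gamma$, and all other eigenvalues are $o(n)$. By the theorem of Chung, Graham, and Wilson~\cite{CGW}, such a sequence has $r!\,k_r/n^r\to\gamma^{\binom r2}$ for every $r$.

\begin{theorem}\label{thm:sharp}
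Let $0<\gamma<1$ and $r\ge3$.
\begin{enumerate}
\item[(a)] There is a sequence of graphs with $s^+\ge\gamma n^2$ and $r!\,k_r/n^r\to\gamma^{\binom r2}$.
\item[(b)] If $\gamma$ is strictly above a threshold given for this $r$ by Theorem~\ref{thm:main} or~\ref{thm:explicit}, then every such sequence is quasirandom of density $\gamma$ and has $s^-=o(n^2)$.
\end{enumerate}
\end{theorem}

Thus $f_r(\gamma)=\gamma^{\binom r2}$ throughout these ranges, and no Tur\'an graph is extremal in their interior. The random graph is not extremal either, since its negative square energy has order $n^2$. Results for edges or for $\lambda_1$ cannot give Theorem~\ref{thm:main}: when $\gamma<1-\frac1{r-1}$, which covers about half of its range, the extremal graphs have both fewer edges and a smaller spectral radius than $T_{r-1}(n)$.

We do not determine $f_r$ between the threshold \eqref{eq:LTZ} and the ranges above. For triangles this leaves $0.25<\gamma<0.283$, and Theorem~\ref{thm:explicit}(b) shows that the formula changes inside that interval.

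\subsection{Overview of the proof}
Put $p=2m/n^2$ and $N=s^-/n^2$, so that $s^+/n^2=p-N$. Sidorenko~\cite{Sid} proved that a nonnegative positive semidefinite kernel of density $p$ has $K_r$-density at least $p^{\binom r2}$. This is the case $N=0$ of our problem, and we borrow his induction over neighborhoods. Our task is to show that negative eigenvalues lower the effective density by at most $N$.

\medskip\noindent\textbf{Averaging over neighborhoods.}
Restricting the negative spectral part to a neighborhood bounds the negative square energy of that neighborhood. Averaging gives Theorem~\ref{thm:explicit}(a). It also gives a weak form of Theorem~\ref{thm:main}, in which $N$ is multiplied by a large constant.

\medskip\noindent\textbf{A sharper estimate.}
Removing this constant requires a better estimate for the average square energy of a neighborhood. We derive it from the orthogonality of the positive and negative spectral parts and an elementary inequality on triples of vertices.

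\medskip\noindent\textbf{A minimal counterexample.}
We interpolate between the sharp bound and the weak bound, and move the place where they meet slowly as $r$ grows. As in the work of Razborov and Reiher~\cite{Raz,Rei}, a weighted counterexample can be chosen to satisfy first-order optimality conditions. These conditions contradict the sharper estimate.

\medskip
Section~\ref{sec:prelim} sets up weighted graphs, and Section~\ref{sec:triangles} treats triangles. Sections~\ref{sec:links}, \ref{sec:refined} and~\ref{sec:large} carry out the three steps above. Section~\ref{sec:sharp} contains the constructions and the proof of Theorem~\ref{thm:sharp}. None of the proofs uses \eqref{eq:LTZ} or the removal lemma.

\section{Spectral preliminaries}\label{sec:prelim}

A \emph{weighted graph} consists of a probability vector $\mu$ on a finite set $V$ and a symmetric kernel $W:V\times V\to[0,1]$. Loops are allowed, and vertices of weight zero are ignored. The symbols $\E$, $\Var$ and $\Cov$ refer to $\mu$. Kernels act on $L^2(\mu)$ by $(Pf)_u=\sum_v\mu_vP_{uv}f_v$, and products, traces and eigenvalues are those of these operators. For symmetric kernels we put
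\[
 \ip PQ=\tr(PQ)=\sum_{u,v}\mu_u\mu_vP_{uv}Q_{uv},\qquad \norm P^2=\ip PP.
\]
The row of $P$ at $v$ is $P_v$, the entrywise product is $P\circ Q$, and $J$ is the all-ones kernel.

Write $W=W_+-Y$ with $W_+,Y\succeq0$ and $W_+Y=0$. Let $\lambda$ be the largest eigenvalue of $W$, and put
\begin{gather*}
 H=J-W,\qquad M=Y\circ Y,\qquad d_v=\E W_v,\qquad c_v=1-d_v,\qquad \ell_v=\norm{Y_v}^2,\\
 p=\E d,\qquad \delta=\norm d,\qquad N=\norm Y^2=\E\ell,\qquad F=p-N,\\
 t_r=\sum_{v_1,\dots,v_r}\prod_i\mu_{v_i}\prod_{i<j}W_{v_iv_j}.
\end{gather*}
Since $\norm W^2\le p$, we have $\lambda^2\le F\le p\le\delta\le\lambda\le1$. For a simple graph with uniform weights, $F=s^+/n^2$ and $t_r=r!\,k_r/n^r$. We shall prove \eqref{eq:main} for weighted graphs, in the form $t_r\ge F^{\binom r2}$.

Part (i) of the next lemma is the semidefinite description of square energy used by Zhang~\cite{Zha}.

\begin{lemma}\label{lem:basic}
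\begin{enumerate}
\item[(i)] If $Z$ is symmetric and $W+Z\succeq0$, then $N\le\norm Z^2$. In particular, after replacing $\mu$ by weights $\mu'$ whose support lies in that of $\mu$, the new value of $N$ is at most $\sum_{u,v}\mu'_u\mu'_vM_{uv}$.
\item[(ii)] $\tr Y^3+S\le\E[c\ell]$, where $S=\frac12\sum_{u,v}\mu_u\mu_vH_{uv}\norm{Y_u-Y_v}^2\ge0$.
\item[(iii)] $\ip M{W^2}\le\E[d\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $0\le\ip{W+Z}Y\le-N+\norm Z\sqrt N$. The entries of $W+Y$ form a positive semidefinite matrix, so $Z=Y$ is admissible for $\mu'$. For (ii), expanding gives $S=\E[c\ell]-\ip H{Y^2}$, and $\ip H{Y^2}=\ip J{Y^2}+\tr Y^3\ge\tr Y^3$. Part (iii) follows from $(W^2)_{uv}\le d_u$.
\end{proof}

If $d_v>0$, the \emph{link} $G_v$ is the weighted graph with kernel $W$ and weights $\mu_uW_{uv}/d_v$. Put $p_v=p(G_v)$ and $N_v=\ip{W_v}{MW_v}/d_v^2$. Lemma~\ref{lem:basic}(i) gives $N(G_v)\le N_v$. Reading terms with $d_v=0$ as zero, we have
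\begin{equation}\label{eq:links}
 t_r=\E[d_v^{r-1}t_{r-1}(G_v)],\qquad \E[d_v^2p_v]=\tr W^3,\qquad \E[d_v^2N_v]=\ip M{W^2}.
\end{equation}

\section{The triangle count}\label{sec:triangles}

We prove the lower bounds in Theorem~\ref{thm:explicit}(b). The third spectral moment suffices here; it is used in a similar way in~\cite{Zha}. Put $\eta=\sqrt N$. Then
\begin{equation}\label{eq:tri}
 t_3=\tr W^3\ge p^3-N^{3/2}=(F+\eta^2)^3-\eta^3 .
\end{equation}
Hence $t_3-F^3\ge\eta^2(3F^2+3F\eta^2+\eta^4-\eta)$. Suppose $F\ge0.283$. Since $(\eta^2-0.175)^2\ge0$, the last factor is at least $1.199\eta^2-\eta+0.2096$. This quadratic has negative discriminant, so $t_3\ge F^3$.

Now suppose $F\ge\frac14+x$, and put $u=\frac14+x+\eta^2$ and $z=\frac14-\eta^2$. By \eqref{eq:tri},
\begin{align*}
 t_3\ge u^3-\eta^3&=\tfrac34x+(u-\tfrac12)^2(u+1)-(\tfrac12-\eta)^2(\tfrac14+\eta)\\
 &\ge\tfrac34x+\tfrac54(x-z)^2-z^2\ge\tfrac34x-5x^2 .
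\end{align*}

\section{Counting cliques through links}\label{sec:links}

Let $\Lambda=\tr W_+^3$, so that $\Lambda\ge\lambda^3\ge\delta^3$.

\begin{lemma}\label{lem:step}
Let $r\ge3$, $\varrho>0$, $\kappa\ge1$ and $\beta\ge0$. If every weighted graph satisfies $t_{r-1}^{2/(r-1)}\ge\varrho(p-\kappa N-\beta)$, then every weighted graph satisfies
\[
 t_r^{2/(r-1)}\ge\varrho(\Lambda-\beta\delta^2-\kappa N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:links} and Jensen's inequality,
\[
 t_r^{2/(r-1)}\ge\E\big[d_v^2\,t_{r-1}(G_v)^{2/(r-1)}\big]\ge\varrho\big(\Lambda-\tr Y^3-\kappa\ip M{W^2}-\beta\delta^2\big).
\]
Lemma~\ref{lem:basic} gives $\tr Y^3+\kappa\ip M{W^2}\le\kappa\,\E[(c+d)\ell]=\kappa N$.
\end{proof}

We apply this lemma twice. For $r\ge2$ and $\gamma>0$ define
\[
 \kappa_r(\gamma)=\max\Big\{1,\ \frac{2(r-1)}r\Big(\frac{r-1}{r\gamma}\Big)^{2r-4}\Big\}.
\]

\begin{lemma}\label{lem:tangent}
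For all $r\ge2$ and $\gamma>0$, every weighted graph satisfies
\[
 t_r^{2/r}\ge\gamma^{r-2}\big((r-1)(p-\kappa_r(\gamma)N)-(r-2)\gamma\big).
\]
In particular, if $p-\kappa_r(\gamma)N\ge\gamma$, then $t_r\ge\gamma^{\binom r2}$.
\end{lemma}

\begin{proof}
The case $r=2$ is trivial, so let $r\ge3$ and use induction. Put $\gamma_0=\gamma r(r-2)/(r-1)^2$. We first check that
\begin{equation}\label{eq:kappa}
 \frac{r-2}{r\zeta^2}\,\kappa_{r-1}(\zeta)\le\kappa_r(\gamma)\qquad(\zeta\ge\gamma_0).
\end{equation}
By monotonicity we may take $\zeta=\gamma_0$. With $u=\frac{r-1}{r\gamma}$ and $\phi=\frac{(r-1)^2}{r(r-2)}u^2$, the left side equals $\max\{\phi,\frac{2(r-1)}ru^{2r-4}\}$. Also $\phi\le\max\{1,\phi^{r-2}\}\le\kappa_r(\gamma)$, because
\[
 \Big(\frac{(r-1)^2}{r(r-2)}\Big)^{r-2}\le\prod_{i=3}^r\frac{(i-1)^2}{i(i-2)}=\frac{2(r-1)}r .
\]
This proves \eqref{eq:kappa}. Next, for $y,\zeta\ge0$,
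\begin{equation}\label{eq:cubic}
 (r-2)y^3-(r-3)\zeta y^2\ge\zeta^3+r\zeta^2(y-\zeta),
\end{equation}
since the difference is $(y-\zeta)^2((r-2)y+(r-1)\zeta)$.

Put $\tau=t_r^{1/\binom r2}$ and $z=p-\kappa_r(\gamma)N$. Apply Lemma~\ref{lem:step} to the statement for $r-1$ and $\zeta$. Then use \eqref{eq:cubic} with $y=\delta\ge p$, and \eqref{eq:kappa}. This gives $\tau^r\ge\zeta^{r-1}(rz-(r-1)\zeta)$, that is,
\[
 z\le\frac{r-1}r\zeta+\frac{\tau^r}{r\zeta^{r-1}}\qquad(\zeta\ge\gamma_0).
\]
We must show that $z\le\frac{r-2}{r-1}\gamma+\frac{\tau^{r-1}}{(r-1)\gamma^{r-2}}$. If $\tau\ge\gamma_0$, the choice $\zeta=\tau$ gives $z\le\tau$, and AM--GM finishes the proof. If $\tau<\gamma_0$, choose $\zeta=\gamma_0$ and use
\[
 \frac{r-1}r\gamma_0=\frac{r-2}{r-1}\gamma,\qquad
 \Big(\frac{\gamma_0}\gamma\Big)^{r-2}\ge1-\frac{r-2}{(r-1)^2}\ge\frac{r-1}r. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:crude}
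Let $\theta_2=\frac23$ and $\theta_r=\theta_{r-1}-\frac12\theta_{r-1}^2$. Then $r\theta_r\to2$, and every weighted graph satisfies
\[
 t_r^{2/r}\ge\frac1e\Big(1-\frac{1-F}{\theta_r}\Big)\qquad(r\ge2).
\]
\end{lemma}

\begin{proof}
We have $2/\theta_r=2/\theta_{r-1}+(1-\theta_{r-1}/2)^{-1}$. Hence $\theta_r\le2/(r+1)$ and $r\theta_r\to2$. The case $r=2$ follows from $t_2\ge F\ge0$.

Let $r\ge3$, write $\theta=\theta_{r-1}$, and assume that $y=1-(1-F)/\theta_r$ is positive. Then $z=1-\delta$ lies in $[0,\theta]$. By induction, Lemma~\ref{lem:step} and $N\le\delta-F$,
\begin{align*}
 e\theta\,t_r^{2/(r-1)}&\ge\delta^3-(1-\theta)\delta^2-\delta+F\\
 &=\theta-2z(\theta-z)+z^2(\theta-z)-(1-F)\ge\theta_r-(1-F)=\theta_ry .
\end{align*}
Since $\theta_r/\theta\ge1-1/r\ge e^{-1/(r-1)}$ and $y\le1$, we obtain $t_r^{2/(r-1)}\ge(y/e)^{r/(r-1)}$.
\end{proof}

\begin{corollary}\label{cor:weak}
\begin{enumerate}
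\item[(i)] If $r\ge3$ and either $N=0$ or $F\ge1-\frac1{2r}$, then $t_r\ge F^{\binom r2}$.
\item[(ii)] For every $0<\varepsilon<1$ there is $\Gamma>0$ such that, for all large $r$, the condition $r(1-F)\le2-\varepsilon/2$ implies $F-\Gamma N>0$ and $t_r\ge(F-\Gamma N)^{\binom r2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) We may assume $F>0$ and apply Lemma~\ref{lem:tangent} with $\gamma=F$. If $\gamma\ge1-\frac1{2r}$, then $\kappa_r(\gamma)=1$, since
\[
 \Big(\frac{r\gamma}{r-1}\Big)^{2r-4}\ge1+\frac{r-2}{r-1}\ge\frac{2(r-1)}r .
\]

(ii) For $r\ge4$ and $\gamma\ge1-3/r$ we have $\kappa_r(\gamma)\le\kappa_0:=2e^8$. Put $\Gamma=2\kappa_0\log(12/\varepsilon)$, so that $\Gamma\ge\kappa_0$. As $N\le1-F\le2/r$, we have $F-\Gamma N>0$ for large $r$. If $p-\kappa_0N\ge1-3/r$, apply Lemma~\ref{lem:tangent} with $\gamma=p-\kappa_0N$. Otherwise $\kappa_0N>1/r$, and Lemma~\ref{lem:crude} gives, for large $r$,
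\[
 (F-\Gamma N)^{\binom r2}\le e^{-\Gamma r/(4\kappa_0)}=(\varepsilon/12)^{r/2}\le t_r . \qedhere
\]
\end{proof}

Part (i) proves Theorem~\ref{thm:explicit}(a).

\section{A sharper estimate for links}\label{sec:refined}

The entries of $Y$ can be large, so we truncate them. Let $\omega(y)$ be the point of $[-1,1]$ nearest to $y$, and let $\psi(y)=y^2-y\omega(y)\ge0$. In the next lemma, every sum runs over the three cyclic shifts of the indices.

\begin{lemma}\label{lem:triple}
Let $y_1,y_2,y_3\in\mathbb R$ and $h_1,h_2,h_3\in[0,1]$. Put $\omega_i=\omega(y_i)$, $\psi_i=\psi(y_i)$ and $\Pi=y_1y_2y_3$. Then
\[
 \sum\Big[\psi_1h_2h_3+\omega_1\Pi-\tfrac18(y_1-h_1)y_2y_3(\omega_2-\omega_3)^2\Big]
 \le\sum\Big[\tfrac12h_1(y_2-y_3)^2+y_2^2y_3^2\Big].
\]
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:clip}
 |y_iy_j|(\omega_i-\omega_j)^2\le|\omega_i\omega_j|(y_i-y_j)^2 .
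\end{equation}
Indeed, suppose $y_iy_j\ne0$. The ratio $\omega_i/\omega_j$ has the sign of $y_i/y_j$, and its absolute value lies between $1$ and $|y_i/y_j|$. Hence the function $(z-1)^2/|z|$ is no larger at the first ratio than at the second, which is \eqref{eq:clip}.

We have $2h_2h_3\le h_2+h_3$ and
\[
 2\sum(y_2^2y_3^2-\omega_1\Pi)=\sum y_1\omega_1(y_2-y_3)^2+\sum(\psi_2y_3^2+\psi_3y_2^2).
\]
So twice the difference between the right and left sides in the lemma is at least $Q+\sum h_1R_1$, where
\begin{align*}
 Q&=\sum\big[y_1\omega_1(y_2-y_3)^2+\tfrac14\Pi(\omega_2-\omega_3)^2\big],\\
 R_1&=(y_2-y_3)^2-\tfrac14y_2y_3(\omega_2-\omega_3)^2-\psi_2(1-y_3^2)-\psi_3(1-y_2^2).
\end{align*}

To prove $Q\ge0$, assume by symmetry that $|y_3|$ is smallest. By \eqref{eq:clip},
\begin{align*}
 |\Pi|\sum(\omega_2-\omega_3)^2&\le3|\Pi|\big[(\omega_2-\omega_3)^2+(\omega_1-\omega_3)^2\big]\\
 &\le3\big[y_1\omega_1(y_2-y_3)^2+y_2\omega_2(y_1-y_3)^2\big],
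\end{align*}
which is enough.

By \eqref{eq:clip}, $R_1\ge0$ unless exactly one of $|y_2|,|y_3|$ exceeds $1$. Suppose $u=|y_2|>1\ge v=|y_3|$. If $y_2y_3\le0$, then $R_1\ge(u+v)^2-u(u-1)\ge0$. Otherwise
\[
 R_1=u(1-v)^2+v^2(u-1)^2-\tfrac14uv(1-v)^2\ge0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:refined}
Let $r$ be large, and suppose that $c_v,\ell_v\le4/r$ for all $v$. Then, with absolute implied constants, $\ell_v\le c_v+O(r^{-3/2})$ for all $v$, and
\[
 \tr W^3-\ip M{W^2}-F\delta^2\ge2\Cov(c,c+\ell)-\E[\ell(c+\ell)]-O\big(r^{-1}\Var c+r^{-3/2}N\big).
\]
\end{lemma}

\begin{proof}
Let $\xi\ge0$ be a unit eigenvector for $\lambda$. From $\lambda\xi=\E\xi-H\xi$ we get $\xi\le1/p$, and hence $\E\xi\ge p\,\E\xi^2=p$. The same equation now gives $\xi=1+O(1/r)$ pointwise. Therefore $2-2\E\xi=\norm{\xi-1}^2=O(r^{-2})$, and
\begin{equation}\label{eq:perron}
 \lambda\xi_v=1-c_v+O(r^{-2}).
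\end{equation}
Write $W=\lambda\,\xi\otimes\xi+X-Y$, where $X\succeq0$, $XY=0$ and $X\xi=Y\xi=0$. The kernel $K=J-\lambda\,\xi\otimes\xi$ has entries $O(1/r)$, and $Y-X=H-K$. Thus
\[
 \ell_v=\ip{Y_v}{H_v-K_v}\le\sqrt{\ell_v}\,\big(\sqrt{c_v}+O(1/r)\big),
\]
which proves the first assertion.

The left side of the second assertion equals
\begin{equation}\label{eq:three}
 (\lambda^3-p\delta^2)+\big(N\delta^2-\lambda^2\ip\xi{M\xi}\big)-\big(\tr Y^3-\tr X^3+\ip M{X^2+Y^2}\big).
\end{equation}
The operator norm of $H$ is at most $4/r$, so $\ip d{Wd}\ge p^3+(2p-4/r)\Var c$. Since $\delta^2=p^2+\Var c$, the Rayleigh quotient of $d$ gives $\lambda\ge p+(1-O(1/r))\Var c$. Hence the first bracket in \eqref{eq:three} is at least $(2-O(1/r))\Var c$. By \eqref{eq:perron} and $\delta^2=1-2\E c+O(r^{-2})$, the second bracket is $2\Cov(c,\ell)+O(r^{-2}N)$. In view of Lemma~\ref{lem:basic}(ii), it remains to prove
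\begin{equation}\label{eq:key}
 \ip M{X^2+Y^2}-\tr X^3\le S+\E\ell^2+O(r^{-3/2}N).
\end{equation}

Choose $v_1,v_2,v_3$ independently according to $\mu$. Let $x_i,y_i,h_i$ be the entries of $X,Y,H$ at the pair opposite $v_i$, and use the notation of Lemma~\ref{lem:triple}. Split $M=L+\Psi$, where $L=Y\circ\omega(Y)$ and $\Psi=\psi(Y)$, the functions being applied entrywise.

Since $X\succeq0$, we have $\tr\big(X(X-L/2)^2\big)\ge0$. Since $XY=0$, we have $\E[x_1y_2y_3\omega_3^2]=\E[x_1y_2y_3\omega_2^2]=0$. Therefore
\[
 \ip L{X^2}-\tr X^3\le\tfrac14\E[x_1y_2y_3\omega_2\omega_3]=-\tfrac18\E[x_1y_2y_3(\omega_2-\omega_3)^2].
\]
Here $x_1=y_1-h_1+O(1/r)$. Replacing $x_1$ by $y_1-h_1$ costs $O(r^{-3/2}N)$, because
\[
 \E\big[|y_2y_3|(\omega_2-\omega_3)^2\big]\le4\,\E\big[y_2^2|y_3|\big]\le4\,\E\ell^{3/2}=O(r^{-1/2}N).
\]
Next, $\ip L{Y^2}=\E[\omega_1\Pi]$. Finally, $X^2+Y^2=(H-K)^2$ differs entrywise from $H^2$ by $O(r^{-2})$, so
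\[
 \ip\Psi{X^2+Y^2}=\E[\psi_1h_2h_3]+O(r^{-2}N).
\]
Add these three relations and apply Lemma~\ref{lem:triple}. As $\frac12\E[h_1(y_2-y_3)^2]=S$ and $\E[y_2^2y_3^2]=\E\ell^2$, we obtain \eqref{eq:key}.
\end{proof}

\section{The sharp count for large cliques}\label{sec:large}

Fix $0<\varepsilon<1$, put $w=\varepsilon/40$, and take $\Gamma$ from Corollary~\ref{cor:weak}(ii). In this section implied constants depend only on $\varepsilon$. The notation $o(\cdot)$ refers to $r\to\infty$ and is uniform over all weighted graphs. Let $r_1$ be a large integer depending on $\varepsilon$, and define
\begin{gather*}
 z_{r_1}=0,\qquad z_r=\min\{z_{r-1}+w/r,\ 2-\varepsilon\}\quad(r>r_1),\qquad
 \varphi(z)=\Gamma\max\{z/w,0\}^2,\\
 \Theta_r(p,N)=p-N-N\,\varphi\big(r(1-p+N)-z_r\big).
\end{gather*}
The function $\varphi$ has a Lipschitz derivative, and $\Theta_r$ is decreasing in $N\ge0$.

\begin{proposition}\label{prop:main}
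If $r_1$ is large enough and $r\ge r_1$, then every weighted graph with $r(1-F)\le z_r+2w$ satisfies $t_r\ge\Theta_r(p,N)^{\binom r2}$.
\end{proposition}

This implies Theorem~\ref{thm:main}. Indeed, the harmonic series diverges, so $z_r=2-\varepsilon$ for all large $r$. For such $r$ we have $\Theta_r=F$ whenever $r(1-F)\le2-\varepsilon$.

\subsection*{Proof of Proposition~\ref{prop:main}}
In the stated range, $r(1-F)\le2-\varepsilon/2$ and $\Theta_r=1-O(1/r)>0$. The case $r=r_1$ follows from Corollary~\ref{cor:weak}(i), since $2w\le\frac12$.

Suppose that the proposition holds for $r-1$ and fails for $r$. Fix the vertex set of a counterexample. The weighted graphs on this set with $r(1-F)\le z_r+2w$ form a compact set. Choose one that minimizes the continuous function $t_r/\Theta_r^{\binom r2}$, and discard its vertices of weight zero. The minimum is less than $1$. Put
\[
 x=r(1-F),\qquad \nu=rN,\qquad \Theta=\Theta_r(p,N).
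\]
Since $\varphi\ge\Gamma$ on $[w,\infty)$, Corollary~\ref{cor:weak} gives
\begin{equation}\label{eq:interior}
 t_r>0,\qquad \nu>0,\qquad \tfrac12<x<z_r+w .
\end{equation}
In particular, small perturbations stay in the stated range. Put
\[
 g=\varphi(x-z_r),\qquad \alpha=1+\nu\varphi'(x-z_r).
\]
The partial derivatives of $\Theta_r$ at $(p,N)$ are $\alpha$ and $-(\alpha+g)$. Moreover,
\begin{equation}\label{eq:galpha}
 0\le\alpha-1=O(\nu),\qquad g\nu\le\tfrac w2(\alpha-1).
\end{equation}
Define functions on $V$ by
\[
 a=rc,\qquad b=r\ell,\qquad B=a+b,\qquad \Delta=a-b,
\]
so that $\E b=\nu$, $\E B=x$ and $\E\Delta=x-2\nu$. We measure all errors against
\[
 \cE=\nu+\Var B>0 .
\]
Finally, let $(v_1,\dots,v_r)$ be a random clique, chosen with probability proportional to its term in $t_r$. Each $v_i$ has distribution $\pi\mu$, where $\pi_v=d_v^{r-1}t_{r-1}(G_v)/t_r$.

\begin{claim}\label{cl:vertex}
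With $\sigma=r\Theta/(r-1)=1+O(1/r)$, every vertex satisfies
\begin{equation}\label{eq:vertex}
 \alpha(B_v-x)+g(b_v-\nu)=\sigma(1-\pi_v).
\end{equation}
Consequently $B_v\le4$ and $\pi_v=O(1)$, and the variances of $a,b,\Delta,\pi$ are $O(\cE)$.
\end{claim}

\begin{proof}
Let $\E\phi=0$. Replace $\mu$ by $(1+\tau\phi)\mu$, and replace the new value of $N$ by the upper bound in Lemma~\ref{lem:basic}(i). The second replacement can only increase $t_r/\Theta_r^{\binom r2}$, and it changes nothing at $\tau=0$. So $\tau=0$ remains a local minimum. The derivatives of $\log t_r$, of $p$ and of the bound on $N$ are $r\E[\pi\phi]$, $-2\E[c\phi]$ and $2\E[\ell\phi]$. As $\phi$ is arbitrary, $\sigma\pi+\alpha B+gb$ is constant, which is \eqref{eq:vertex}.

Since $\pi_v,b_v\ge0$, \eqref{eq:galpha} gives $\alpha(B_v-x)\le\sigma+g\nu\le1+\alpha$. Thus $B_v\le4$. Then $\Var b\le4\nu$, and the remaining assertions follow from \eqref{eq:vertex}.
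\end{proof}

Lemma~\ref{lem:refined} now applies. In particular, $\Delta\ge-O(r^{-1/2})$ pointwise.

\begin{claim}\label{cl:edge}
$\Cov(\Delta,\pi)\le\frac12(\alpha-1)\E\Delta+o(\cE)$.
\end{claim}

\begin{proof}
Add a nonnegative constant $O(r^{-1/2})$ to $\Delta$ to obtain a bounded function $f\ge0$. Write $\bar f=\E f$ and $f_0=f-\bar f$, so that $\norm{f_0}^2=O(\cE)$. For small $\tau\ge0$, replace $W$ by $W-\tau W\circ(f\otimes f)$. By Lemma~\ref{lem:basic}(i), the new value of $N$ is at most $\norm{Y+\tau W\circ(f\otimes f)}^2$. Minimality and differentiation at $\tau=0$ give
\begin{equation}\label{eq:edge}
 \Theta\,\E_{\rm cl}[f_{v_1}f_{v_2}]\le\alpha\ip f{Wf}+2(\alpha+g)\ip f{(W\circ Y)f},
\end{equation}
where $\E_{\rm cl}$ refers to the random clique.

The variables $f_{v_1},\dots,f_{v_r}$ are exchangeable, and their sum has nonnegative variance. Hence
\[
 \E_{\rm cl}[f_{v_1}f_{v_2}]\ge(\E[\pi f])^2-\frac{\E[\pi f_0^2]}{r-1}=(\E[\pi f])^2-O(\cE/r).
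\]
On the right side of \eqref{eq:edge},
\[
 \ip f{Wf}=p\bar f^2-2\bar f\Cov(c,f)-\ip{f_0}{Hf_0}=p\bar f^2+O(\cE/r).
\]
The kernel $W\circ Y$ has row means $-\ell_v$ and norm at most $\sqrt N$, so
\[
 \ip f{(W\circ Y)f}=O\big(N+\sqrt N\norm{f_0}^2\big)=O(r^{-1/2}\cE).
\]
Also $p/\Theta=1+O(N)$. It follows that $(\E[\pi f])^2\le\alpha\bar f^2+O(r^{-1/2}\cE)$.

If $\nu\le\frac18$, then $\bar f\ge x-2\nu\ge\frac14$. Otherwise $\cE\ge\frac18$. In both cases, taking square roots gives $\E[\pi f]\le\sqrt\alpha\,\bar f+O(r^{-1/4}\cE)$. The claim follows from $\sqrt\alpha-1\le\frac12(\alpha-1)$ and \eqref{eq:galpha}.
\end{proof}

We next apply the induction hypothesis to the links.

\begin{claim}\label{cl:links}
$\alpha\big(\Cov(a,B)-\frac12\E[bB]\big)+\frac12(\alpha-1)(x-w)+\nu-g\nu\le o(\cE)$.
\end{claim}

\begin{proof}
Substituting $W_v=1-H_v$ in the definitions gives
\[
 d_v^2(1-p_v)=\E c-2(Hc)_v+\ip{H_v}{HH_v},\qquad
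 d_v^2N_v=N-2(H\ell)_v+\ip{H_v}{MH_v}.
\]
The last terms lie in $[0,(Hc)_v]$ and $[0,(H\ell)_v]$, respectively. Therefore, with $F_v=p_v-N_v$,
\begin{equation}\label{eq:close}
 F_v-F=O(r^{-2}),\qquad N_v-N=O(r^{-2}),\qquad \E|N_v-N|=O(N/r).
\end{equation}
As $F(G_v)\ge F_v$, \eqref{eq:interior} shows that every link lies in the range of the proposition for $r-1$. Put $k=\binom{r-1}2$ and $\Theta'_v=\Theta_{r-1}(p_v,N_v)>0$. The induction hypothesis and $t_r<\Theta^{\binom r2}$ yield
\[
 (\Theta'_v)^k\le t_{r-1}(G_v)=\frac{\pi_vt_r}{d_v^{r-1}}\le\Theta^k\,\pi_v\Big(\frac\Theta{d_v}\Big)^{r-1}.
\]
Since $r\le k$, weighted AM--GM gives
\[
 k(\Theta'_v/\Theta-1)\le\pi_v-1+(r-1)(\Theta/d_v-1).
\]
Multiply by $d_v^2$ and average. We have $\Cov(d^2,\pi)=O(\cE/r)$ and $\Theta p-\delta^2\le p(\Theta-p)=-p(1+g)N$. Thus
\begin{equation}\label{eq:upper}
 \tfrac{r^2}2\,\E[d_v^2(\Theta'_v-\Theta)]\le-(1+g)\nu+O(\cE/r).
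\end{equation}

We now bound the left side from below. The argument of $\varphi$ in $\Theta'_v$ exceeds its argument in $\Theta$ by
\[
 -(r-1)(F_v-F)-\frac xr+(z_r-z_{r-1}).
\]
This is $O(1/r)$, and $z_r-z_{r-1}\le w/r$. Using $N\varphi'(x-z_r)=(\alpha-1)/r$ and \eqref{eq:close}, Taylor's formula gives
\[
 \Theta'_v-\Theta\ge\alpha(F_v-F)-g(N_v-N)+\frac{(\alpha-1)(x-w)}{r^2}-O\Big(\frac{|N_v-N|}r+\frac N{r^2}\Big).
\]
Multiply by $r^2d_v^2/2$ and average. By \eqref{eq:close}, the error term contributes $O(\nu/r)$. By \eqref{eq:links} and Lemma~\ref{lem:refined},
\[
 \tfrac{r^2}2\,\E[d_v^2(F_v-F)]\ge\Cov(a,B)-\tfrac12\E[bB]-o(\cE).
\]
Finally, $\ip M{W^2}\le N$ and $r(1-p)\le2$, so
\[
 \tfrac{r^2}2\,\E[d_v^2(N_v-N)]\le\tfrac{r^2}2N(1-p^2)\le2\nu .
\]
Comparing with \eqref{eq:upper} proves the claim.
\end{proof}

It remains to combine the claims. Since $a-\frac12b=\frac14B+\frac34\Delta$,
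\[
 \Cov(a,B)-\tfrac12\E[bB]=\tfrac14\Var B+\tfrac34\Cov(\Delta,B)-\tfrac12\nu x .
\]
We have $\Cov(\Delta,b)\le\E[ab]\le4\nu$. So \eqref{eq:vertex} and Claim~\ref{cl:edge} give
\[
 \alpha\Cov(\Delta,B)=-\sigma\Cov(\Delta,\pi)-g\Cov(\Delta,b)\ge-\tfrac12(\alpha-1)\E\Delta-4g\nu-o(\cE).
\]
Substitute these into Claim~\ref{cl:links}, and use the identity
\[
 \nu-\tfrac12\alpha\nu x+\tfrac12(\alpha-1)x=\alpha\nu\big(1-\tfrac x2\big)+\tfrac12(\alpha-1)\E\Delta .
\]
Together with \eqref{eq:galpha} and $w=\varepsilon/40$, this gives
\begin{equation}\label{eq:final}
\begin{aligned}
 \tfrac14\Var B+\alpha\nu\big(1-\tfrac x2\big)+\tfrac18(\alpha-1)\E\Delta
 &\le4g\nu+\tfrac w2(\alpha-1)+o(\cE)\\
 &\le\tfrac\varepsilon{16}(\alpha-1)+o(\cE).
\end{aligned}
\end{equation}
Now $1-x/2\ge\varepsilon/4$, $\E\Delta\ge-o(1)$ and $\alpha-1=O(\nu)$. Hence the left side of \eqref{eq:final} is at least
\[
 \tfrac14\Var B+\tfrac\varepsilon4\nu+\tfrac\varepsilon8(\alpha-1)(2\nu+\E\Delta)-o(\cE).
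\]
Since $2\nu+\E\Delta=x>\frac12$, we conclude that $\frac\varepsilon4\cE\le o(\cE)$. As $\cE>0$, this is impossible when $r_1$ is large. Proposition~\ref{prop:main} and Theorem~\ref{thm:main} follow. \qed

\section{Sharpness and extremal graphs}\label{sec:sharp}

Elphick and Linz~\cite{EL} used generalized quadrangles to make one square energy much larger than the other. We take a closely related strongly regular graph and adjust its density by tensor powers. In this section, eigenvalues are divided by the order of the graph unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
For a prime $q$, let $P_q$ be the complement of the affine polar graph $VO_4^-(q)$. Its vertex set is $\mathbb F_q^4$, and two vertices are adjacent when a fixed nondegenerate elliptic quadratic form is nonzero on their difference. It is regular of degree $q^4-q^3+q^2-q$, and its other adjacency eigenvalues, before normalization, are $q^2-q$ and $-q$; see \cite[Section~3.3]{BVM}. Hence $p(P_q)=1-1/q+O(q^{-2})$ and $N(P_q)\le q^{-2}$.

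Eigenvalues multiply under tensor products, so
\[
 N(G\otimes G')=N(G)F(G')+F(G)N(G')\le N(G)+N(G').
\]
Take the $j$th tensor power of $P_q$, where $j=\lfloor q\log(1/\gamma)\rfloor$, and let $q\to\infty$. This is a simple regular graph with $p\to\gamma$ and $N\le j/q^2\to0$. Its nontrivial eigenvalues have absolute value at most $q^{-2}$. So the sequence is quasirandom, with $F\to\gamma$ and $t_r\to\gamma^{\binom r2}$.

Balanced blow-ups, padded with $o(n)$ isolated vertices, give such graphs of every large order $n$. Letting the density approach $\gamma$ slowly from above ensures $F\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\gamma'<\gamma$ be the threshold in question, and choose $\theta<1$ with $\theta\gamma\ge\gamma'$. The weighted graph $\theta W$ has $F(\theta W)=\theta(F+(1-\theta)N)\ge\gamma'$. Applying our bound to it gives
\[
 t_r\ge\big(F+(1-\theta)N\big)^{\binom r2}.
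\]
Hence $N\to0$ and $p\to\gamma$. Now apply Lemma~\ref{lem:step} to the statement of Lemma~\ref{lem:tangent} for $r-1$ and $\gamma$. Using $\delta\le\lambda$ and \eqref{eq:cubic}, we obtain
\[
 \gamma^3+o(1)\ge(r-2)\Lambda-(r-3)\gamma\lambda^2\ge\gamma^3+r\gamma^2(\lambda-\gamma)+(r-2)(\Lambda-\lambda^3).
\]
Since $\lambda\ge p$, it follows that $\lambda\to\gamma$ and $\Lambda-\lambda^3\to0$. Together with $N\to0$, this shows that all other eigenvalues tend to zero.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:explicit}(b)]
Let $\frac14<\gamma<\frac12$ and $\eta=\sqrt{1/2-\gamma}$. Let $A$ be the adjacency matrix of a tensor power as above, with density tending to $\frac12-\eta$. Consider the simple graph with adjacency matrix
\[
 \begin{pmatrix}A&J-A\\J-A&A\end{pmatrix}.
\]
Its adjacency spectrum is the union of the spectra of $J$ and $2A-J$. After normalization, it consists of $\frac12$, an eigenvalue tending to $-\eta$, zeros, and the nontrivial eigenvalues of the tensor power. Thus $p=\frac12$, $N\to\eta^2$, $F\to\gamma$ and $t_3\to\frac18-\eta^3$. Approaching $\gamma$ from above, we get
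\[
 f_3(\gamma)\le\tfrac18-\big(\tfrac12-\gamma\big)^{3/2}\le\tfrac34\big(\gamma-\tfrac14\big),
\]
where the last step uses the convexity of $z^{3/2}$. At $\gamma=0.28$ the middle expression is less than $0.02182$, while $0.28^3=0.021952$. This completes the proof of Theorem~\ref{thm:explicit}.
\end{proof}

\end{document}
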